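# Discrete Breathers in Josephson Ladders at Arbitrary Inductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rotating discrete breathers in a DC-biased Josephson ladder. The circuit model of Trías, Mazo, Brinkman and Orlando [1] estimates their voltage and region of existence, but it leaves out the inductance and the resonances with linear waves. We prove that breathers exist for every anisotropy, inductance and ladder length, with no nonresonance condition, once the bias exceeds a constant times $\Gamma^{2/3}$, where $\Gamma$ is the damping. The exponent $2/3$ is optimal for the uniform validity of the circuit-model voltage. The region extends to an explicit inductance-dependent current above the circuit-model maximum. With trapped vortices and a large inductance it comes arbitrarily close to the junction critical current. For the infinite ladder at small damping we also determine the stability of the breathers, including those that radiate into the linear band. The stable type B breather loses its up-down symmetry at the top of that band.

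## 1. Introduction

A perfect nonlinear lattice can sustain time-periodic motions confined to a few sites [2]. These discrete breathers (DB) were constructed rigorously by continuation from uncoupled oscillators [3]. They have rotating counterparts [4], and they persist in weakly coupled dissipative networks [5]. The Josephson ladder was proposed as a system in which to observe them [6,7], and they were then detected in DC-biased arrays [8].

Trías et al. [1] described their measurements with a circuit model in which rotating junctions are resistors and all others are shorts. It gives a linear IV curve, a maximum current $I_+$, and a minimum current proportional to the damping $\Gamma$. None of these depends on the inductance parameter $\lambda$, which those authors singled out as an important limitation. Their simulations showed that the minimum current departs from the model at intermediate $\lambda$ and that DB usually survive resonances with linear waves. They also found that type B breathers are up-down symmetric at large $\lambda$ but not at small $\lambda$.

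Later work classified the resonances and the associated instabilities in the ladder [9] and in one plaquette [10], and found incommensurate resonant states [11]; see the reviews [12]. These studies rest on approximations, simulations and experiments. We know of no proof of a region of existence that is uniform in $\lambda$ and in the length of the ladder. We also know of no proof of stability for a ladder DB whose frequency lies in the linear band.

Two of our tools have been used on related problems. Topological methods give travelling waves in Josephson rings [13] and rotating modes in a Frenkel–Kontorova chain with periodic interaction [14]. In series arrays, the load impedance is known to select between in-phase and out-of-phase locking [15]. The new step in the existence proof is to combine the exact power balance with a sum rule for the linear modes. Together they give a frequency, just below the circuit-model value, that a DB cannot cross.

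In the next section we set up the equations, and in section 3 we state the results. Section 4 adds the inductance to the circuit model, and section 5 treats the linear waves. Existence is proved in section 6 and stability in section 7. The last section compares the results with earlier work.

## 2. Josephson Ladders

### 2.1 Ladder equations

We use the model of [1], with mesh self-inductances, uniform bias and no applied field. The ladder has $N$ vertical junctions and open ends, or it is doubly infinite ($N=\infty$). The parameters are the normalized bias per vertical junction $0<I<1$, the damping $\Gamma>0$, the anisotropy $h>0$, and the normalized inverse inductance $\lambda>0$.

Cell $j$ lies between vertical junctions $j$ and $j+1$. The vector $\varphi$ collects the vertical, top and bottom phases. We reverse the sign of $\varphi^b$ relative to [1], so up-down symmetry reads $\varphi^t=\varphi^b$. Define

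$$
(D\varphi)_j=\varphi^v_j-\varphi^v_{j+1}-\varphi^t_j-\varphi^b_j,\qquad
\langle x,y\rangle=\sum_j x^v_jy^v_j+h\sum_j(x^t_jy^t_j+x^b_jy^b_j).
$$

We write $|x|$ for the associated norm, and $|x|_1$, $|x|_\infty$ for the usual sum and supremum norms. The adjoint of $D$ is given by $(D^*J)^v_j=J_j-J_{j-1}$ and $(D^*J)^{t,b}_j=-J_j/h$, with $J=0$ beyond an open end. The mesh currents are $J=\lambda D\varphi$, and the equations of motion are

$$
\ddot\varphi+\Gamma\dot\varphi+\sin\varphi+K\varphi=I\mathbf 1^v,\qquad K=\lambda D^*D. \tag{1}
$$

Here $\mathbf 1^v$ is the indicator of the vertical junctions. Functions and products of vectors are taken componentwise.

The superconducting state $\phi^\infty$ equals $\arcsin I$ on vertical junctions and $0$ on horizontal ones. Its linear waves are governed by $H_0=K+\cos\phi^\infty$.

### 2.2 Breather patterns

Let vertical junctions $1,\dots,m$ rotate, with at least two quiet vertical junctions on each side. Let $s_L,s_R\in\{1,2\}$ horizontal junctions rotate in cells $0$ and $m$, and put $s=\max(s_L,s_R)$. The pattern is type A if $s_L=s_R=1$, type B if $s_L=s_R=2$, and hybrid otherwise. We call cells $0,\dots,m$ the core. The projection on the rotating junctions is $P$, and $Q=1-P$.

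Define $w$ to be $s$ on the rotating vertical junctions, $-s/s_L$ and $s/s_R$ on the rotating horizontal junctions of cells $0$ and $m$, and zero elsewhere. It has integer entries and $Dw=0$. The circuit model [1,9] predicts the voltage and maximum current

$$
V_0=s\Omega_0=\frac{mI}{\Gamma\,(m+h/s_L+h/s_R)},\qquad
I_+=\frac1{1+\beta},\qquad
\beta=\frac{h\,\Gamma V_0}{I\min(s_L,s_R)}. \tag{2}
$$

The number $\beta<h$ depends only on $h$ and the pattern.

A *background* is a solution $\phi$ of

$$
Q\sin\phi+K\phi+\Gamma\Omega_0w=I\mathbf 1^v \tag{3}
$$

with $\phi^t=\phi^b$ in any cell where both horizontal junctions rotate. Equation (3) does not depend on $\Gamma$. Writing $[\,\cdot\,]$ for reduction to $(-\pi,\pi]$, we call $\phi$ *$\eta$-regular* if

$$
\cos\phi\ge\eta\ \text{ on all quiet junctions},\qquad |Q[\phi-\phi^\infty]|_1\le1/\eta .
$$

A DB is a solution of (1) of the form

$$
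\varphi(t)=w\Omega t+\phi+u(\Omega t),\qquad \Omega>0, \tag{4}
$$

where $u(\tau)$ is a smooth $2\pi$-periodic function with values in $\ell^2$. Its voltage is $V=s\Omega$. A bar denotes the mean over $\tau$, and $\tilde u=u-\bar u$.

If both horizontal junctions of cell $0$ rotate, let $d_L$ be the vector equal to $1$ on the top one, $-1$ on the bottom one and zero elsewhere. Define $d_R$ in the same way for cell $m$. Let $Z$ be the span of $w$ and whichever of $d_L,d_R$ are defined. Adding an element of $Z$ to $\phi$ preserves (3).

Let $X$ exchange top and bottom in every cell with $w^t=w^b$. For type A and hybrid DB we impose $Xu=u$. For type B we replace $\phi$ in (4) by $\phi+\delta_Ld_L+\delta_Rd_R$ and distinguish three classes:

- *Symmetric:* $(\delta_L,\delta_R)=(0,0)$ and $Xu=u$.
- *Twisted:* $(\delta_L,\delta_R)=(\pi,0)$ and $Xu=u$.
- *Antiphase:* $(\delta_L,\delta_R)=(\pi/2,\pi/2)$ and $Xu(\tau+\pi)=u(\tau)$.

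The first two are up-down symmetric modulo $2\pi$, and they differ by half a turn of the left horizontal pair. In the third, each bottom junction follows the top one with a delay of half a period.

## 3. Results

Throughout, $0<\eta<1$ is fixed. **All constants depend only on $h$, the pattern and $\eta$.** In particular they do not depend on $\lambda$, $N$, $I$ or $\Gamma$.

### 3.1 Regions of existence

Define

$$
\varepsilon=\min\left\{\frac{\Gamma}{I^{3/2}},\ \ N^{1/3}\Big(\frac\Gamma I\Big)^{4/3},\ \ (1+\lambda)^2\Big(\frac\Gamma I\Big)^{4}\right\}. \tag{5}
$$

**Theorem 1.** *There are constants $\varepsilon_0,C>0$ such that, if $\varepsilon\le\varepsilon_0$, every $\eta$-regular background carries a DB with $\bar u\perp Z$ and*

$$
0\le1-\frac V{V_0}\le C\varepsilon,\qquad \overline{|u'|^2}+|Q\bar u|^2\le C\varepsilon. \tag{6}
$$

*For type B there is such a DB in each of the three classes. For $N=\infty$, $[\varphi-\phi^\infty]$ decays exponentially along the ladder.*

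A sufficient lower limit for the bias is therefore

$$
I\ge C\min\{\Gamma^{2/3},\ \Gamma N^{1/4},\ \Gamma\sqrt{1+\lambda}\}. \tag{7}
$$

The upper limit is set by the backgrounds. Put $\Theta(J)=J/\lambda+2\arcsin(J/h)$, and let $I_*(\lambda)$ be the root in $\big(I_+,\,2/(2+\beta)\big)$ of

$$
\arcsin(I+J)+\Theta(J)=\frac\pi2,\qquad J=(1+\beta)I-1. \tag{8}
$$

On this interval the left side increases from below $\pi/2$ to above it, so the root is unique. It increases with $\lambda$ and tends to $I_+$ as $\lambda\to0$.

**Proposition 2.** *There is a constant $\eta'>0$ such that an $\eta'$-regular background exists in each of the following cases.*

*(a) $I\le I_*(\lambda)-\eta$.*

*(b) $I\le1-\eta$, $\ 24\pi\lambda\le\eta\min(1,h)$, and each side has at least $4\beta/\eta+2$ quiet vertical junctions.*

*For type B and $N=\infty$ the background can be chosen with $\phi^t_0=-\phi^t_m$.*

The next result shows that $\Gamma^{2/3}$ in (7) cannot be replaced by a smaller scale if the voltage is to approach $V_0$.

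**Theorem 3.** *There are constants $c,C>0$ with the following property. Take the single-site type B pattern, $N=\infty$, $I\ge C\Gamma$ and $\lambda=V_0^2/(2+2/h)$. Every DB on an $\eta$-regular background with $|Q\bar u|\le1$, whatever its symmetry, satisfies*

$$
1-V/V_0\ge c\min\{1,\ \Gamma^2/I^3\}.
$$

### 3.2 Stability

We call a DB *stable* if it is orbitally asymptotically stable under $\ell^2$ perturbations of the phases and voltages. The perturbations need not have any symmetry. We call it *unstable* if it has a Floquet multiplier outside the unit circle.

Put $\rho=\Omega_0^2/\lambda$. At high frequency the upper linear band corresponds to

$$
\rho=\frac2h+2-2\cos q,\qquad 0\le q\le\pi,
$$

and has edges $\rho_-=2/h$ and $\rho_+=2/h+4$.

**Theorem 4.** *Let $N=\infty$, $I\ge\eta$ and $\lambda\ge\eta$, and let the background be $\eta$-regular. Suppose that $|k^2\rho-\rho_\pm|\ge\eta$ for $k=1,\dots,s$. There is a constant $\Gamma_0>0$ such that for $\Gamma<\Gamma_0$ the DB of Theorem 1 behave as follows.*

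*(A) The type A breather is stable.*

*(B) For type B, suppose also that $\rho\le1/\eta$, that the background has $\phi^t_0=-\phi^t_m$, and that $|\sin mq|\ge\eta$ if $\rho$ is in the band. Then:*

| | symmetric | twisted | antiphase |
|---|---|---|---|
| $\rho<\rho_-$ | stable | stable | unstable |
| in the band, $\sin mq>0$ | stable | unstable | unstable |
| in the band, $\sin mq<0$ | unstable | stable | unstable |
| $\rho>\rho_+$ | unstable | unstable | stable |

For $m=1$ the third row does not occur.

## 4. Circuit model with inductance

### 4.1 Current distribution

We first prove Proposition 2. On the rotating junctions, Eq. (3) fixes the core currents:

$$
J_0=-h\Gamma V_0/s_L,\qquad J_j-J_{j-1}=I-\Gamma V_0\ \ (1\le j\le m),\qquad J_m=h\Gamma V_0/s_R .
$$

These equations are consistent by (2), and they give $|J_j|/h\le I\le1-\eta$. We give each quiet horizontal junction of the core the phase $\arcsin(J_j/h)$.

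Once the quiet phases are known, we set $\phi^v_1=0$ and solve $(D\phi)_j=J_j/\lambda$ in the core, cell by cell, for the other rotating phases. For type B we have $J_{m-j}=-J_j$, so using mirror-image solutions on the two sides gives $\phi^t_0=-\phi^t_m$.

It remains to solve (3) on one side, say the right. Suppose it has $M<\infty$ vertical junctions. Renumber their phases $v_1,\dots,v_M$ outwards, and now write $J_0\in(0,\beta I]$ for the current injected by the core. We take $\phi^b_j=\arcsin(J_j/h)$ and $\phi^t_j=\phi^b_j-2\pi n_j$, with integer vorticities $n_j$. With $J_M=0$ the equations become

$$
\sin v_j-I+J_j-J_{j-1}=0\quad(1\le j\le M), \tag{9}
$$

$$
v_j-v_{j+1}+2\pi n_j=\Theta(J_j)\quad(1\le j<M). \tag{10}
$$

### 4.2 Maximum current without vortices

In case (a) take all $n_j=0$, so that $J_j=\Theta^{-1}(v_j-v_{j+1})$. The left side of (9) then decreases when a neighbouring phase increases. Let $J_*=(1+\beta)I_*-1$, and consider the box

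$$
\arcsin I\le v_1\le\frac\pi2-\eta,\qquad \arcsin I\le v_j\le\arcsin(I_*+J_*)-\eta\quad(j\ge2).
$$

At its lowest corner the left sides of (9) are nonpositive. At its highest corner, (8) gives $J_1=J_*$, and $J_j=0$ for $j\geq2$. Since $\sin(x-\eta)\ge\sin x-\eta$, the left side there is at least $(1+\beta)(I_*-I)-\eta\ge0$ for $j=1$, and at least $I_*-I-\eta\ge0$ for $j\ge2$.

By monotonicity, the $j$th left side has these same signs on the two faces where $v_j$ is extreme. The Poincaré–Miranda theorem gives a solution in the box. It has $\cos v_j\ge\sin\eta$, and by (10) its horizontal phases are at most $\pi/4$ in modulus.

For $\lambda=\infty$, Eq. (8) is the next-cell estimate of [1] for uniform bias, before the small-angle expansion made there. The argument above turns that estimate into a sufficient condition and extends it to finite $\lambda$.

### 4.3 Trapped vortices

In case (b) we spread the injected current over many junctions, as in Bean's critical state [16]. Let $\hat J_j=\max(J_0-j\eta/4,0)$, and let $n_j$ be an integer nearest to $\hat J_j/(2\pi\lambda)$. Both vanish for $j\ge j_0=\lceil4\beta/\eta\rceil$.

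On the box $|J_j-\hat J_j|\le3\pi\lambda$, $1\le j<M$, we have

$$
|I+J_{j-1}-J_j|\le1-\eta/2,\qquad |J_j|/h\le1-\eta/2 .
$$

Define $v_j=\arcsin(I+J_{j-1}-J_j)$. The map

$$
J_j\mapsto\lambda\{2\pi n_j+v_j-v_{j+1}-2\arcsin(J_j/h)\}
$$

sends the box into itself. Its Brouwer fixed point solves (9) and (10), with all cosines bounded below by a positive constant.

The $\ell^1$ bound is proved in the same way in both cases, with $j_0=0$ in case (a). Let $e_j$ be the sign of $v_j-\arcsin I$. Multiplying (9) by $e_j$ and summing gives

$$
\sum_{j>j_0}|\sin v_j-I|=J_{j_0}e_{j_0+1}-\sum_{j_0<j<M}J_j(e_j-e_{j+1})\le h,
$$

because $J_j$ has the sign of $v_j-v_{j+1}$ when $n_j=0$. The lower bound on the cosines converts this into a bound on $\sum|v_j-\arcsin I|$, and (10) then bounds the horizontal phases. The bounds do not depend on $M$, so a pointwise limit along a subsequence covers $M=\infty$. This proves Proposition 2. ∎

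Case (b) cannot be extended beyond $I=1$ in the infinite ladder. In the quiet region, averaging (1) gives $|\bar J_j|\le h$ and $\bar J_j-\bar J_{j-1}\ge I-1$, which are incompatible for $I>1$.

### 4.4 Static response

Let $H=K+Q\cos\phi$, where $\cos\phi\ge\eta$ on the quiet junctions. It is self-adjoint and nonnegative.

**Lemma 5.** *The kernel of $H$ is $Z$. If $Hx=F$, then $|Qx|\le C|F|$ and $\operatorname{dist}(x,Z)\le C(1+\lambda^{-1})|F|$.*

*Proof.* Put $J=\lambda Dx$. On rotating junctions the equation reads $D^*J=F$, so $|J_j|\le C|F|$ in the core. The equation for each quiet horizontal junction of the core then bounds its component of $x$ by $C|F|$.

Let $x_e$ be the restriction of $x$ to the remaining quiet junctions. Taking the scalar product with $x_e$ gives

$$
\eta|x_e|^2+\lambda^{-1}\sum_{j\notin{\rm core}}J_j^2\le\langle F,x_e\rangle+J_mx^v_{m+1}-J_0x^v_0\le C|F|\,|x_e| .
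$$

This proves the first bound. In the core, $DPx=J/\lambda-DQx$. On the range of $P$, $D$ is a fixed finite matrix with kernel $Z$, which gives the second bound. Finally, $HZ=0$. ∎

## 5. Linear Analysis

### 5.1 Resonances and a sum rule

Let $N<\infty$, and for this paragraph number the vertical junctions from $1$ to $N$. For $q=\pi l/N$, $0\le l<N$, consider vectors whose vertical part is proportional to $\cos q(j-\frac12)$ and whose top and bottom parts are each proportional to $\sin qj$. These subspaces are mutually orthogonal, span the whole space, and are invariant under $H_0$. Hence $H_0$ has an orthonormal basis of $3N-2$ eigenvectors $\psi_n$, with eigenvalues $\omega_n^2$, such that

$$
|\psi_n|_\infty^2\le C/N,\qquad 0<\omega_n^2\le1+\lambda(4+2/h).
$$

Suppose that $\Omega^2u''+\Gamma\Omega u'+H_0u=F(\tau)+\text{const}$. We expand in harmonics and eigenvectors, and use

$$
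(\omega_n^2-\sigma^2)^2+\Gamma^2\sigma^2\ge\sigma^2\{(\omega_n-\sigma)^2+\Gamma^2\}\qquad(\sigma>0).
$$

This gives

$$
\overline{|u'|^2}\le\frac{C\,\mathcal A(\Omega)}{\Omega^2}\sup_\tau|F|_1^2,\qquad
\mathcal A(\Omega)=\frac1N\sum_n\sum_{k\ge1}\frac1{(k\Omega-\omega_n)^2+\Gamma^2}. \tag{11}
$$

The function $\mathcal A$ can be large at a resonance, but it cannot be large throughout an interval.

**Lemma 6.** *If $\varepsilon$ is small and $\varepsilon\le\xi\le1/4$, there is a frequency $\Omega_*$ in $W=[(1-2\xi)\Omega_0,(1-\xi)\Omega_0]$ with $\mathcal A(\Omega_*)\le C\varepsilon\Omega_0^2$.*

*Proof.* For any $f\ge0$,

$$
\int_{\Omega_0/2}^{\Omega_0}\sum_{k\ge1}f(k\Omega)\,d\Omega
=\int_0^\infty f(\sigma)\sum_{\sigma/\Omega_0\le k\le2\sigma/\Omega_0}\frac1k\;d\sigma
\le2\int_0^\infty f(\sigma)\,d\sigma. \tag{12}
$$

Recall that $\Omega_0$ is a constant times $I/\Gamma$. There are three cases, according to which term attains the minimum in (5).

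In the first case, (12) gives $\int_W\mathcal A\le6\pi/\Gamma$. At some point of $W$, therefore,

$$
\mathcal A/\Omega_0^2\le C/(\xi\Gamma\Omega_0^3)\le C\varepsilon^2/\xi\le C\varepsilon .
$$

In the second case, put $\Delta=\xi\Omega_0/(24N)$ and remove from $W$ all $\Omega$ for which some $|k\Omega-\omega_n|<\Delta$. By (12) the removed set has measure at most $12N\Delta=|W|/2$. Again by (12), the integral of $\mathcal A$ over the rest is at most $12/\Delta$. At some point, therefore,

$$
\mathcal A/\Omega_0^2\le CN/(\xi^2\Omega_0^4)\le C\varepsilon^3/\xi^2\le C\varepsilon .
$$

In the third case all $\omega_n\le\Omega_0/4$, so $\mathcal A/\Omega_0^2\le C\Omega_0^{-4}\le C\varepsilon$ on all of $W$. ∎

### 5.2 Green function of the infinite ladder

Let $N=\infty$, $p=\sqrt{1-I^2}$ and $\Lambda=\cos\phi^\infty+\zeta$. With $\nabla^2$ the discrete Laplacian on cells,

$$
\lambda^{-1}+D\Lambda^{-1}D^*=\frac{\kappa-\nabla^2}{p+\zeta},\qquad
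\kappa=\frac{p+\zeta}\lambda+\frac2h\,\frac{p+\zeta}{1+\zeta}. \tag{13}
$$

For nonreal $\zeta$ it follows that

$$
(H_0+\zeta)^{-1}=\Lambda^{-1}-(p+\zeta)\Lambda^{-1}D^*gD\Lambda^{-1}, \tag{14}
$$

where $g$ is convolution with

$$
g_j=\frac{r^{|j|}}{r^{-1}-r},\qquad r+r^{-1}=2+\kappa,\quad|r|<1. \tag{15}
$$

Since $(r^{-1}-r)^2=\kappa(\kappa+4)$, for large $|\zeta|$ every matrix entry of (14) is bounded by

$$
C|\zeta|^{-1}\big(1+|\kappa(\kappa+4)|^{-1/2}\big). \tag{16}
$$

Now assume the general hypotheses of Theorem 4, with $\Gamma$ small and $|\Omega-\Omega_0|\le C$. Then $\Omega$ is of order $1/\Gamma$. Take $z$ in the rectangle

$$
-\Gamma/4\le\operatorname{Re}z\le1,\qquad|\operatorname{Im}z|\le\Omega/2. \tag{17}
$$

For an integer $k\ne0$ put $\zeta=(z+ik\Omega)^2+\Gamma(z+ik\Omega)$ and $G_k=(H_0+\zeta)^{-1}$. Then $|\zeta|\ge c\Gamma^{-2}$ and $|\operatorname{Im}\zeta|\ge c$, so $\|G_k\|_{\ell^2\to\ell^2}\le C$.

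From (13), $\operatorname{Im}\kappa$ has the sign of $\operatorname{Im}\zeta$, and $|\operatorname{Im}\kappa|\ge|\operatorname{Im}\zeta|/\lambda$. If $\kappa$ is within $1/h$ of $0$ or $-4$, then $\lambda\le C|\zeta|$, and so $|\operatorname{Im}\kappa|\ge c/|\zeta|$. Thus (16) is always at most $C|\zeta|^{-1/2}\le C\Gamma$.

If $|k|\le s$ and $|z|\le c_0\Omega$, with $c_0$ a small constant, the hypothesis on $k^2\rho$ keeps $\kappa$ a fixed distance from $0$ and $-4$. Then (16) is at most $C\Gamma^2$.

An entry bound $C\gamma$ also bounds the $\ell^1\to\ell^2$ norm of $G_k$ by $C\gamma^{1/2}$, because $G_k^*G_k=(G_k^*-G_k)/(2i\operatorname{Im}\zeta)$. By duality the same holds for the $\ell^2\to\ell^\infty$ norm.

For a periodic function $y$ with Fourier coefficients $y_k$, define

$$
\|y\|_1=\sum_k|y_k|_1,\quad\|y\|_2=\sum_k|y_k|,\quad\|y\|_\infty=\sum_k|y_k|_\infty,\quad\|y\|_*=\|y\|_\infty+\Gamma\|y\|_2 .
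$$

Products obey Hölder's inequality in the first three norms, up to constants. Let $\mathcal G(z)$ act as $G_k$ on harmonic $k\neq0$ and annihilate the mean. The bounds above give

$$
\|\mathcal GF\|_*\le C\Gamma\|F\|_1,\qquad\|\mathcal GF\|_*\le C\Gamma^{1/2}\|F\|_2. \tag{18}
$$

If $F$ contains only harmonics $|k|\le s$ and $|z|\le c_0\Omega$, they give

$$
\|\mathcal GF\|_*\le C\Gamma^2\|F\|_1. \tag{19}
$$

## 6. Existence of DB solutions

### 6.1 Power balance

Substituting (4) in (1) and subtracting (3), we obtain the case $\vartheta=1$ of

$$
\Omega^2u''+\Gamma\Omega u'+Hu+R(u)+\vartheta P\sin(w\tau+\phi+u)=\Gamma(\Omega_0-\Omega)w, \tag{20}
$$

where $R(u)=Q\{\sin(\phi+u)-\sin\phi-u\cos\phi\}$.

Take the scalar product with $w+u'$ and average. Because $Kw=Qw=0$, all terms on the left except $\Gamma\Omega|u'|^2$ are derivatives of periodic functions. For every $\vartheta$ we get

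$$
\overline{|u'|^2}=|w|^2\Big(\frac{\Omega_0}\Omega-1\Big). \tag{21}
$$

Thus $V\le V_0$. Moreover, a solution with $\Omega$ close to $\Omega_0$ has small oscillations even at a resonance.

### 6.2 Finite ladders

We prove Theorem 1 by continuing from $\vartheta=0$ to $\vartheta=1$.

Equation (20) respects the symmetry imposed on $u$ in section 2.2. This follows from $X\phi\equiv\phi$, or from $X\phi+\pi w\equiv\phi$ in the antiphase class, both modulo $2\pi$. Let $Y$ be the space of periodic $H^1$ functions with that symmetry and with $\langle\bar u,w\rangle=0$. In every class $X\bar u=\bar u$, so $\bar u\perp Z$.

For $\Omega>0$ consider

$$
T_\Omega(a,u)=\Omega^2u''+\Gamma\Omega u'+Hu+\Gamma aw .
$$

This is an isomorphism from $\mathbb R\times(Y\cap H^2)$ onto the $L^2$ functions with the same symmetry. Indeed, the damping makes each nonzero harmonic invertible, and Lemma 5 handles the mean. Equation (20) becomes the compact fixed point problem

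$$
(\Omega-\Omega_0,u)=-T_\Omega^{-1}\{R(u)+\vartheta P\sin(w\tau+\phi+u)\}. \tag{22}
$$

Set $\xi=C_1\varepsilon$ and take $\Omega_*$ from Lemma 6. We work in the bounded open subset of $\mathbb R\times Y$ given by

$$
\Omega_*<\Omega<2\Omega_0,\qquad\overline{|u'|^2}<1,\qquad|Q\bar u|<r_0,\qquad|\bar u|<C_2(1+\lambda^{-1}). \tag{23}
$$

The constants $r_0\le1$, $C_1\ge1$ and $C_2$ are fixed below, and $\varepsilon_0$ is chosen last. Consider any solution in the closure of (23), with $0\le\vartheta\le1$. We show that it is not on the boundary.

*Oscillating part.* By (21), $\Omega\le\Omega_0$ and $\overline{|u'|^2}\le4\xi|w|^2<1$. In particular $\sup_\tau|\tilde u|\le C\sqrt\xi$.

*Mean part.* The function $P\sin(w\tau+\phi+\bar u)$ has zero mean, and $\Gamma\Omega_0\le1$. Averaging (20) therefore gives

$$
|H\bar u|\le C(\sqrt\xi+|Q\bar u|^2). \tag{24}
$$

By Lemma 5, $|Q\bar u|\le C_0(\sqrt\xi+|Q\bar u|^2)$. Choose $r_0=\min\{1,1/(2C_0)\}$. Then $|Q\bar u|\le2C_0\sqrt\xi<r_0$. Lemma 5 also makes the last inequality in (23) strict if $C_2$ is large.

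*Frequency.* Suppose that $\Omega=\Omega_*$. Apply (11) with

$$
F=-(H-H_0)\tilde u-R(u)-\vartheta P\sin(w\tau+\phi+u). \tag{25}
$$

By regularity, $H-H_0$ is multiplication by a sequence of bounded $\ell^1$ norm. Also $|R(u)|_1\le C|Qu|^2$. Hence $|F|_1\le C$ throughout the closure of (23), with $C$ independent of $C_1$. Lemma 6 now gives $\overline{|u'|^2}\le C\varepsilon$. On the other hand, (21) gives $\overline{|u'|^2}\ge C_1\varepsilon|w|^2$. These contradict each other if $C_1$ is large.

The Leray–Schauder degree of (22) on the set (23) is therefore independent of $\vartheta$. At $\vartheta=0$, the mean of (20) along $w$ gives $\Omega=\Omega_0$, and (21) gives $u'=0$. Lemma 5 and the choice of $r_0$ then give $u=0$. The right side of (22) has zero derivative at this solution, so the degree is one.

Hence there is a solution at $\vartheta=1$. The estimates above give (6).

### 6.3 Infinite ladder and decay

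Section 6.2 used only Eq. (20), its symmetry and the regularity bounds; it did not use (3). We may therefore restrict an infinite background to longer and longer finite ladders and solve (20) on each. The bounds on $\Omega$, $|\bar u|$ and $\overline{|u'|^2}$ are uniform in the length. The Arzelà–Ascoli theorem, a diagonal subsequence and Fatou's lemma give a solution for $N=\infty$ that satisfies (6).

For the decay we use exponential weights, as in [17]. Let $y=Q([\phi-\phi^\infty]+u)$. Both $Dy$ and the mesh currents tend to zero at infinity, so only finitely many cells contain a vortex. Hence

$$
\Omega^2y''+\Gamma\Omega y'+H_0y+U(\tau)y=F,
$$

where $F$ is supported on finitely many junctions. The multiplication operator $U$ can be made as small as we wish by enlarging that finite set.

Without $U$, the operator on the left has a bounded inverse on periodic $L^2$ functions, because $\Gamma>0$ and $H_0\ge p>0$. Conjugation by $e^{\alpha\min(|j|,n)}$ changes it by $O(\alpha\lambda)$, uniformly in $n$. For small $\alpha>0$ the weighted norms of $y$ and $y'$ are therefore bounded independently of $n$. Letting $n\to\infty$ completes the proof of Theorem 1. ∎

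### 6.4 Radiation loss

We now prove Theorem 3. Put $x=1-V/V_0\ge0$. We may assume that $x$ is smaller than any fixed constant, since otherwise there is nothing to prove. By (21), $\sup_\tau|\tilde u|\le C\sqrt x$.

The second harmonic of (20) is

$$
(H_0-4\Omega^2+2i\Gamma\Omega)u_2=F_2, \tag{26}
$$

with $F$ as in (25). The rotating vertical junction is the only one with $|w|=2$, and $|R(u)-R(\bar u)|_1\le C\sqrt x$. Thus $F_2$ consists of an entry of modulus $1/2$ at that junction, plus an error of $\ell^1$ norm at most $C\sqrt x$.

Take $\zeta=-4\Omega^2$ in (13). For the chosen $\lambda$, large $\Omega_0$ and small $x$, we have $-3\le\kappa\le-1$. So there is a real $q$ with $2-2\cos q=-\kappa$. The plane wave $\psi=\zeta\Lambda^{-1}D^*e^{iqj}$ satisfies $H_0\psi=4\Omega^2\psi$. Its entries are bounded by $C$, and its vertical entries have modulus at least one.

Let $\chi$ be a tent function of height one and half-width $\ell=\Omega/\Gamma$, centred on the DB. Then

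$$
|\chi\psi|\le C\ell^{1/2},\qquad|(H_0-4\Omega^2)\chi\psi|\le C\lambda\ell^{-1/2}.
$$

Pairing (26) with $\chi\psi$ and using $\lambda\le C\Omega^2$, we find

$$
\tfrac12-C\sqrt x\le C\big(\Omega^2\ell^{-1/2}+\Gamma\Omega\ell^{1/2}\big)\sqrt x\le C(\Gamma\Omega_0^3x)^{1/2}.
$$

Hence $x\ge c/(\Gamma\Omega_0^3)$, which is a constant times $\Gamma^2/I^3$. ∎

## 7. Stability of DB solutions

To prove Theorem 4, take any sequence of admissible parameters and DB with $\Gamma\to0$. It suffices to show that the conclusion eventually holds along a subsequence. We may therefore assume that $\Gamma\Omega_0\to\nu>0$ and that $\rho$ converges in $[0,\infty]$.

### 7.1 Breather amplitudes

Here $\varepsilon\le C\Gamma$. Equations (6) and (24), Lemma 5 and $\lambda\ge\eta$ give $|\Omega-\Omega_0|\le C$ and $\|u\|_2\le C\Gamma^{1/2}$. Put

$$
\mathsf S=P\sin(w\tau+\phi),\qquad\mathsf C=P\cos(w\tau+\phi).
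$$

The mean of (20), projected on $Z^\perp$, gives $|\bar u|\le C(\|\tilde u\|_\infty+\|u\|_\infty\|u\|_2)$. Hence $|\bar u|\le C\|\tilde u\|_\infty$.

The oscillating part of (20) reads $\tilde u=-\mathcal G(0)(\mathsf S+F)$, where

$$
\|F\|_1\le C(\|u\|_\infty+\|u\|_2^2)\le C(\|\tilde u\|_*+\Gamma).
$$

By (18) and (19), $\|\tilde u\|_*\le C\Gamma^2+C\Gamma\|\tilde u\|_*$. Therefore

$$
\|u\|_\infty\le C\Gamma^2,\qquad\|\tilde u+\mathcal G(0)\mathsf S\|_\infty\le C\Gamma^3 .
$$

It follows that $K+\cos\varphi=H+\mathsf C+E$, where the multiplication operator $E$ satisfies

$$
\|E\|_\infty\le C\Gamma^2,\qquad P\bar E=\overline{\mathsf S\,\mathcal G(0)\mathsf S}+O(\Gamma^3). \tag{27}
$$

### 7.2 Floquet multipliers

Let $T=2\pi/\Omega$, and let $\mathcal M$ be the period map of the linearization of (1). On periodic functions with $\|y\|_2<\infty$ define

$$
\mathcal L(z)=(z+\Omega\partial_\tau)^2+\Gamma(z+\Omega\partial_\tau)+H+\mathsf C+E .
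$$

Variation of constants expresses each of $\mathcal L(z)^{-1}$ and $(\mathcal M-e^{zT})^{-1}$ in terms of the other. They exist for the same $z$, and their poles have the same order. The kernels of the two operators have the same dimension.

Along the linearized flow, $|\dot y|^2+\langle(K+1)y,y\rangle$ grows at most like $e^{2t}$. All spectrum of $\mathcal M$ on or outside the unit circle therefore comes from $z$ in (17) with $\operatorname{Re}z\ge0$.

We first eliminate the nonzero harmonics. The oscillating part of $\mathcal Ly=0$ is

$$
\tilde y+\mathcal G(H-H_0+\mathsf C+E)\tilde y=-\mathcal G(\mathsf C+E)\bar y .
$$

By (18) and (27), the operator in the second term has norm $O(\Gamma)$ in $\|\cdot\|_*$. So this block is invertible, and $\mathcal L(z)$ is invertible exactly when its Schur complement

$$
H+z^2+\Gamma z+\Sigma(z),\qquad\Sigma\bar y=\bar E\bar y+\overline{(\mathsf C+E)\tilde y}, \tag{28}
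$$

is invertible.

The last term of $\Sigma\bar y$ is bounded by $C\|\tilde y\|_*$, and the part containing $E$ by $C\Gamma\|\tilde y\|_*$. Equation (18) then gives $\|\Sigma\|\le C\Gamma$ throughout (17). For $|z|\le c_0\Omega$, Eq. (19) improves this to

$$
\Sigma(z)=\bar E-\overline{\mathsf C\,\mathcal G(z)\,\mathsf C}+O(\Gamma^{5/2})=O(\Gamma^2). \tag{29}
$$

For $\operatorname{Re}z\ge0$, $z\ne0$ and $e\ge0$ we have $\operatorname{Re}(e/z+z+\Gamma)\ge\Gamma$. Since $H\ge0$,

$$
\|(H+z^2+\Gamma z)^{-1}\|\le\frac1{\Gamma|z|}.
$$

We use $\|\Sigma\|\le C\Gamma$ for $|z|\ge c_0\Omega$ and (29) otherwise. Then (28) is invertible whenever $\operatorname{Re}z\ge0$ and $|z|\ge C_3\Gamma$, for a large constant $C_3$. In particular, no parametric or combination resonance can destabilize the DB.

It remains to consider $z=\Gamma\hat z$, with $\hat z$ bounded and $\operatorname{Re}\hat z>-1/4$. By Lemma 5, $H\ge c$ on $Z^\perp$, so we can eliminate that subspace too. Let $\Pi$ be the orthogonal projection on $Z$. After division by $\Gamma^2$, what remains is an analytic matrix on $Z$:

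$$
\hat z^2+\hat z+\Gamma^{-2}\Pi\Sigma\Pi+O(\Gamma^2). \tag{30}
$$

By (14), $\Omega^2P\mathcal G(z)P$ converges on the harmonics $1\le|k|\le s$, uniformly in $\hat z$. Its limit $\mathcal G^\infty$ does not depend on $\hat z$. On harmonic $k>0$ it is

$$
-k^{-2}P(1-D^*gD)P,\qquad\text{with }\kappa=2/h-k^2\rho+i0\text{ in (15)}, \tag{31}
$$

and on harmonic $-k$ it is the complex conjugate. If $\rho\to\infty$, then $g=0$.

For $\theta\in Z$, let $\mathsf S_\theta,\mathsf C_\theta$ be $\mathsf S,\mathsf C$ with $\phi$ replaced by $\phi+\theta$, and define

$$
f(\theta)=-\Pi\,\overline{\mathsf C_\theta\,\mathcal G^\infty\mathsf S_\theta}.
$$

Differentiating $f$ produces the limits of the two terms in (27) and (29). Hence (30) converges uniformly to

$$
\hat z^2+\hat z+\nu^{-2}f'(0). \tag{32}
$$

A shift of $\theta$ along $w$ is a shift of $\tau$ and does not change $f$. Thus $f'(0)w=0$.

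Hurwitz's theorem now transfers the zeros of the determinant of (32) to the exact problem. A zero with positive real part gives a multiplier outside the unit circle.

Suppose instead that the only zero with $\operatorname{Re}\hat z\ge0$ is a simple one at the origin. Then the determinant of (30) has exactly one zero near the region $\operatorname{Re}\hat z\ge0$, $|\hat z|\le C_3$, and it is simple. It lies exactly at $0$, because $\dot\varphi$ is a periodic solution of the linearized equation. So $1$ is an isolated, algebraically simple eigenvalue of $\mathcal M$, and the rest of the spectrum lies strictly inside the unit circle. By the Andronov–Witt theorem in Banach spaces [18, Sec. 8.2], these two properties imply orbital asymptotic stability.

### 7.3 Type A breathers

Here $Z=\mathbb Rw$, so (32) is $\hat z^2+\hat z$. Its zeros are $0$ and $-1$, and the DB is stable.

### 7.4 Type B breathers

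The vectors $w,d_L,d_R$ form an orthogonal basis of $Z$. Since $f'(0)w=0$, we need only the coordinates $f_L,f_R$ of $f$ along $d_L,d_R$, as functions of $\delta_L,\delta_R$.

Because $\phi^t_0=-\phi^t_m$ in the unshifted background, we can choose the origin of $\tau$ so that the horizontal phases are $-\tau\pm\delta_L$ in cell $0$ and $\tau\pm\delta_R$ in cell $m$. The vertical junctions drive only the second harmonic, so they do not contribute to $f_L$ or $f_R$. The first harmonic of $D\mathsf S$ is $2\cos\delta_L\sin\tau$ in cell $0$, $-2\cos\delta_R\sin\tau$ in cell $m$, and zero elsewhere.

Let $J$ be the result of applying $g$, with $k=1$, to this harmonic. Put $a=\operatorname{Re}g_0$ and $b=\operatorname{Re}g_m$. Then

$$
\overline{J_m\sin\tau}=-(a\cos\delta_R-b\cos\delta_L).
$$

By (31), the first harmonic of $-\mathcal G^\infty\mathsf S$ on either horizontal junction of cell $m$ is $\mathsf S+J_m/h$. We also have $\overline{\mathsf C\mathsf S}=0$ and $\frac12(\mathsf C^t_m-\mathsf C^b_m)=-\sin\delta_R\sin\tau$. This calculation, and the same one in cell $0$, give

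$$
hf_R=\sin\delta_R\,(a\cos\delta_R-b\cos\delta_L),\qquad
hf_L=\sin\delta_L\,(a\cos\delta_L-b\cos\delta_R). \tag{33}
$$

The determinant of (32) is therefore

$$
(\hat z^2+\hat z)\prod_{l=1,2}\Big(\hat z^2+\hat z+\frac{\mu_l}{h\nu^2}\Big),
$$

where $\mu_1,\mu_2$ are the eigenvalues of the Jacobian of the right sides of (33):

$$
\mu_{1,2}=\begin{cases}a-b,\ \ a-b&\text{symmetric},\\ a+b,\ \ a+b&\text{twisted},\\ -a+b,\ \ -a-b&\text{antiphase}.\end{cases}
$$

The DB is stable if both eigenvalues are positive and unstable if one is negative. Their signs follow from (15):

- Below the band, $0<r<1$, so $a>b>0$.
- In the band, $r=e^{-iq}$, so $a=0$ and $b=-\sin mq/(2\sin q)$.
- Above the band, $-1<r<0$, so $a<0$ and $|b|<|a|$.

These give the four rows of the table and complete the proof of Theorem 4. ∎

## 8. Discussion and Conclusions

The circuit model of [1] gave an estimated region of existence that does not depend on the inductance. Theorem 1 and Proposition 2 give a proved region in which both limits depend on it. The region covers type A, type B and hybrid DB with any number of consecutive rotating sites. The proofs need no weak coupling, and they confirm the expectation [1,11] that a driven, damped DB needs no nonresonance condition.

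The circuit-model voltage is asymptotically exact, uniformly in inductance and length, when $I\gg\Gamma^{2/3}$. It is not uniformly valid for $C\Gamma\le I\lesssim\Gamma^{2/3}$, because at an intermediate $\lambda$ radiation removes a finite fraction of the voltage. For bounded $\lambda$ or bounded $N$, Eq. (7) recovers the linear dependence on $\Gamma$ proposed in [1].

The current $I_+$ is not an upper limit for DB. For example, single-site type A breathers with $h=1$ have $I_+=3/4$. Proposition 2(b) and Theorem 4(A) give stable ones, accompanied by trapped vortices, at any $I<1$, provided that first $\lambda$ and then $\Gamma$ are taken small.

Theorem 4 explains the change of symmetry seen in the simulations of [1]. For a single-site type B breather, the symmetric state is stable when the horizontal voltage is below the top of the band, $\Omega_0^2=\lambda(4+2/h)$. The antiphase state is stable above it. The theorem also gives a second stable up-down symmetric state below the band. For wider DB, the symmetric and twisted states exchange stability $m-1$ times across the band.

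Several questions remain open. We have not evaluated the constants, so we do not claim that the experimental value $\Gamma\approx0.1$ is covered. The current $I_*$ is a sufficient bound and need not be the end of the vortex-free branch. Theorem 3 does not exclude DB of much lower voltage. Finally, we have not determined stability for hybrid DB, near the band edges, or in finite ladders, where resonances with cavity modes are known to cause instabilities [9,10].
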